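\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\eps}{\varepsilon}
\newcommand*{\cA}{\mathcal A}
\newcommand*{\cC}{\mathcal C}
\newcommand*{\cF}{\mathcal F}
\newcommand*{\cG}{\mathcal G}
\newcommand*{\cH}{\mathcal H}
\newcommand*{\bbR}{\mathbb R}
\newcommand*{\EE}{\mathsf E}
\newcommand*{\PP}{\mathsf P}

\begin{document}
\title[Embedding in a geometric Brownian motion]
{A short proof of the embedding theorem\\
for a geometric Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gushchin and Urusov
[\emph{Theory Probab. Appl.} \textbf{60} (2016) 246--262]
showed that the time changes of a geometric Brownian motion are, in law,
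exactly the nonnegative supermartingales with initial mean at most one.
We give a short self-contained proof. It rests on the observation that
$\lfloor U_k\rfloor-k$ is a supermartingale whenever $U_k$ is one.
This reduces the problem to strictly positive supermartingales with
finitely many paths, which are embedded by one induction.
A weak limit at rational times completes the argument.
\end{abstract}

\maketitle

%=======
\section{Introduction and Main Result}
\label{sec:i}

By a theorem of Monroe~\cite{Monroe:78}, every semimartingale has the
law of a time-changed Brownian motion. Gushchin and Urusov~\cite{GU}
determined which processes arise in the same way from the geometric
Brownian motion
$$
Z_t=e^{W_t-t/2},\quad t\geq0,\qquad Z_\infty=0,
$$
where $W$ is a Brownian motion. The purpose of this note is to give a
simpler proof of their result.

\begin{theorem}[Gushchin and Urusov~\cite{GU}]
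\label{th:main}
(i) For every nonnegative supermartingale $X=(X_s)_{s\geq0}$ with
$\EE X_0\leq1$, one can find a filtered probability space
$(\Omega,\cF,(\cF_t)_{t\geq0},\PP)$ carrying an $(\cF_t)$-Brownian
motion $W$ and a $[0,\infty]$-valued $(\cF_t)$-time change $(T_s)$
for which $(Z_{T_s})_{s\geq0}$ has the law of~$X$.

(ii) If $W$ is an $(\cF_t)$-Brownian motion and $(T_s)$ is a
$[0,\infty]$-valued $(\cF_t)$-time change, then $(Z_{T_s})$ is a
nonnegative $(\cF_{T_s})$-supermartingale with $\EE Z_{T_0}\leq1$.
\end{theorem}

Continuous-time supermartingales are taken to be c\`adl\`ag. A
\emph{time change} is a family of stopping times $T_s$, $s\geq0$, that
is a.s.\ nondecreasing and right-continuous in~$s$. The symbol $\sim$
denotes equality in law.

Beyond basic facts on Brownian motion, stopping times and weak
convergence, we use two textbook theorems. The first is optional
sampling \cite[Ch.~II, \S3]{RY}: a stopped continuous martingale is a
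martingale, and a nonnegative right-continuous supermartingale $M$,
with $M_\infty:=0$, satisfies $\EE(M_\tau|\cF_\sigma)\leq M_\sigma$
for all stopping times $\sigma\leq\tau\leq\infty$. Since the paths of
$Z$ are a.s.\ continuous on $[0,\infty]$, this already gives
part~(ii). The second is Prokhorov's theorem
\cite[Theorems~1.3 and~5.1]{Billingsley}: on a Polish space, each
probability measure is tight, and each tight sequence of probability
measures has a weakly convergent subsequence.

The plan of embedding a discrete-time approximation and taking a weak
limit goes back to Monroe \cite{Monroe:72,Monroe:78}; see also Baxter
and Chacon~\cite{BaxterChacon} on compactness of time changes and
Falkner~\cite{Falkner} on embeddings in higher dimensions.
In~\cite{GU} this plan is carried out in three stages. The Skorokhod
embedding problem for $Z$ is solved for an arbitrary nonnegative law
with mean at most one, by a randomised construction based on the
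quantile function. This solution is then iterated along regular
conditional distributions, with a change of measure to deal with
infinite stopping times. Finally, a limit point is extracted, and the
reader is referred to the arguments of~\cite{Monroe:78} for the two
main properties of the limit. For the discrete-time problem in an
absorbed Brownian motion, Fitzsimmons~\cite{Fitzsimmons} points out
another route, through Falkner's refinement of Rost's theorem on
stopping distributions of Markov processes.

We keep Monroe's plan, but discretise space as well as time. A limit
has to be taken anyway, so it can be left to produce the general laws,
the zeros of $X$ and the randomisation. Only strictly positive
supermartingales with finitely many paths then have to be embedded by
hand. In Section~\ref{par:fin} we do this by an induction on the joint
law, which replaces the first two stages of~\cite{GU}. In
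Section~\ref{par:round} an explicit rounding formula shows that such
supermartingales approximate every~$X$. In Section~\ref{par:lim} we
pass to the limit and prove both properties of the limit in full.
Section~\ref{sec:d}, which is not needed for the proof, discusses what
has been removed and what cannot be.

Several ingredients are borrowed. Splitting an atom in two by the exit
from an interval is the basic step in the embeddings of
Dubins~\cite{Dubins} and of Chacon and Walsh~\cite{ChaconWalsh}.
From~\cite{GU} we take the idea of pairing paths in $C([0,\infty])$
with a compact space of monotone functions. Compactness along a
countable dense set of times, followed by right limits, is a standard
device, used for instance in~\cite{BHS}. So is the use of continuous
test functions to keep the Brownian property under weak limits of
stopping times; see \cite{GTT} and, for a continuum of stopping times,
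\cite{KTT}. The contribution of this note is the reduction by rounding
and the resulting short proof.

%=======
\section{Proof of Theorem~\protect\ref{th:main}}
\label{sec:p}

Let $\cC$ be the set of continuous functions $z$ on $[0,\infty]$ with
$z(0)=1$, $z>0$ on $[0,\infty)$ and $z(\infty)=0$, equipped with the
uniform metric. It is a $G_\delta$-subset of $C([0,\infty])$, hence a
Polish space. We fix an auxiliary Brownian motion $B$ with its
augmented natural filtration $(\cF^B_t)$ and put $Y_t=e^{B_t-t/2}$,
$Y_\infty=0$. As $B_t/t\to0$ a.s., we may assume that all paths of $Y$
belong to~$\cC$.

\subsection{Embedding of a Supermartingale with Finitely Many Paths}
\label{par:fin}

\begin{lemma}
\label{lem:fin}
Let $\xi=(\xi_0,\ldots,\xi_N)$ be a supermartingale with $\xi_0=1$
whose values lie in a finite subset of $(0,\infty)$. Then there are
finite $(\cF^B_t)$-stopping times $0=\tau_0\leq\ldots\leq\tau_N$ with
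$(Y_{\tau_0},\ldots,Y_{\tau_N})\sim\xi$.
\end{lemma}

\begin{proof}
We may use the natural filtration of $\xi$, for which the
supermartingale property reads
\begin{equation}
\label{eq:super}
\EE\big[(\xi_k-\xi_{k-1})1_{\{(\xi_0,\ldots,\xi_{k-1})=x\}}\big]\leq0,
\qquad1\leq k\leq N,\quad x\in\bbR^k.
\end{equation}
We argue by induction on $N+m$, where $m$ is the number of atoms of
the law of the vector~$\xi$. For $N=0$ there is nothing to prove.
Let $N\geq1$ and write $\eta=(\xi_0,\ldots,\xi_{N-1})$.

\smallskip
\emph{Case 1: $\xi_N=f(\eta)$ a.s.\ for some function $f$.}
By~\eqref{eq:super}, $0<f(x)\leq x_{N-1}$ at each atom
$x=(x_0,\ldots,x_{N-1})$ of the law of $\eta$; elsewhere we set
$f(x)=x_{N-1}$. The induction hypothesis gives
$\tau_0,\ldots,\tau_{N-1}$ embedding~$\eta$. Put
$$
\tau_N=\inf\{t\geq\tau_{N-1}:
Y_t=f(Y_{\tau_0},\ldots,Y_{\tau_{N-1}})\}.
$$
The level to be hit is known at time $\tau_{N-1}$ and lies in
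$(0,Y_{\tau_{N-1}}]$. Since $Y$ is continuous and tends to zero,
$\tau_N$ is a finite stopping time, and $\tau_0,\ldots,\tau_N$
embed~$\xi$.

\smallskip
\emph{Case 2: otherwise.}
The law of $\xi$ then has two atoms $(x,a)$ and $(x,b)$ with the same
$x\in\bbR^N$ and $a<b$. Choose them so that no $(x,y)$ with $a<y<b$ is
an atom. Let $p_a$ and $p_b$ be their masses, and let
$$
c=\frac{ap_a+bp_b}{p_a+p_b}\in(a,b).
$$
Replace $\xi_N$ by $c$ on the event $\{\eta=x,\ \xi_N\in\{a,b\}\}$.
This merges the two atoms into a single atom $(x,c)$ of mass $p_a+p_b$
and changes none of the expectations in~\eqref{eq:super}. By the
induction hypothesis, the new vector is embedded by some
$\tau_0,\ldots,\tau_N$.

It remains to split the atom again. The event
$H=\{(Y_{\tau_0},\ldots,Y_{\tau_N})=(x,c)\}$ belongs to
$\cF^B_{\tau_N}$, so
$$
\sigma=\inf\{t\geq\tau_N:Y_t\in\{a,b\}\}\ \text{ on }H,
\qquad\sigma=\tau_N\ \text{ off }H
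$$
defines a stopping time. It is finite because $Y$ tends to zero and
$a>0$. Replacing $\tau_N$ by $\sigma$ moves the mass of $(x,c)$ to
$(x,a)$ and $(x,b)$, in amounts $r_a$ and $r_b$, say, and leaves the
rest of the law unchanged. The martingale
$Y_{t\wedge\sigma}-Y_{t\wedge\tau_N}$ starts from zero and is bounded
in absolute value by $b-a$, so its limit $(Y_\sigma-c)1_H$ has mean
zero. Thus
$$
r_a+r_b=p_a+p_b,\qquad ar_a+br_b=c(p_a+p_b)=ap_a+bp_b.
$$
Hence $r_a=p_a$ and $r_b=p_b$, that is,
$\tau_0,\ldots,\tau_{N-1},\sigma$ embed~$\xi$.
\end{proof}

%=======
\subsection{Rounding of a Supermartingale}
\label{par:round}

From now on $X$ is as in Theorem~\ref{th:main}~(i). Let $D$ be the set
of strictly positive rationals. For $n\geq2$ and $q\in D$, put
$k_n(q)=\lceil nq\rceil\wedge(n^2-1)$.

\begin{lemma}
\label{lem:round}
There are supermartingales $\xi^n=(\xi^n_k)_{0\leq k<n^2}$, $n\geq2$,
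each satisfying the assumptions of Lemma~\ref{lem:fin}, such that
$\xi^n_{k_n(q)}\to X_q$ a.s.\ for every $q\in D$.
\end{lemma}

\begin{proof}
Fix $n$. Set $U_0=n^3$ and $U_k=n^3(X_{k/n}\wedge n)$ for $k\geq1$.
Since $X\wedge n$ is a supermartingale and $\EE X_{1/n}\leq1$, the
sequence $(U_k)$ is a bounded nonnegative supermartingale in its
natural filtration $(\cH_k)$. Consequently,
$$
\EE\big(\lfloor U_k\rfloor\,\big|\,\cH_{k-1}\big)
\leq U_{k-1}\leq\lfloor U_{k-1}\rfloor+1,
$$
which says that $\lfloor U_k\rfloor-k$ is a supermartingale. So is
\begin{equation}
\label{eq:round}
\xi^n_k=\frac{\lfloor U_k\rfloor-k+n^2}{n^3+n^2},\qquad0\leq k<n^2.
\end{equation}
This sequence starts from $1$, is strictly positive and takes finitely
many values. For $1\leq k<n^2$, we have
$$
\big|(1+1/n)\,\xi^n_k-(X_{k/n}\wedge n)\big|\leq1/n.
$$
As $k_n(q)/n\in[q,q+1/n)$ for large $n$, the convergence follows from
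the right-continuity of~$X$.
\end{proof}

%=======
\subsection{Passage to the Limit}
\label{par:lim}

Let $\cA$ be the set of nondecreasing functions
$\alpha\colon D\to[0,\infty]$. As a closed subset of the countable
product $[0,\infty]^D$, it is compact and metrisable. On the Polish
space $\Omega=\cC\times\cA$, with its Borel $\sigma$-field $\cF$,
define
\begin{gather*}
Z_t(z,\alpha)=z(t),\qquad W_t=\log Z_t+t/2\quad(t<\infty),\\
S_q(z,\alpha)=\alpha(q),\qquad T_s=\inf\{S_q:q\in D,\ q>s\},
\end{gather*}
and
$$
\cG_t=\sigma(Z_{q\wedge t},\,S_q\wedge t:q\in D),\qquad
\cF_t=\bigcap_{\eps>0}\cG_{t+\eps}.
$$
For $u\leq t$, both $Z_u$ (by continuity of paths) and $S_q\wedge u$
are $\cG_t$-measurable. So $(\cG_t)$ and $(\cF_t)$ are filtrations,
and $W$ is adapted to them. The map $s\mapsto T_s$ is nondecreasing
and right-continuous, and
$$
\{T_s<t\}=\bigcup_{q\in D,\ q>s}\{S_q\wedge t<t\}\in\cG_t.
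$$
Hence $(T_s)_{s\geq0}$ is an $(\cF_t)$-time change.

Only the measure remains to be chosen. By Lemma~\ref{lem:fin}, each
$\xi^n$ from Lemma~\ref{lem:round} is embedded in $Y$ by some stopping
times $(\tau^n_k)_{0\leq k<n^2}$. Let $\PP_n$ be the law on $\Omega$ of
$$
\big(Y,(\tau^n_{k_n(q)})_{q\in D}\big).
$$
The first marginal of $\PP_n$ does not depend on $n$, and $\cA$ is
compact, so $(\PP_n)$ is tight. Let $\PP$ be the weak limit of a
subsequence. Under $\PP$ we still have $Z\sim Y$, so $W$ has the law
of a Brownian motion. Two properties have to be checked.

\smallskip
(1) \emph{Under $\PP$, the process $(Z_{T_s})$ has the law of $X$.}
The evaluation $(z,t)\mapsto z(t)$ is continuous on
$\cC\times[0,\infty]$, including at $t=\infty$, because
$$
|z'(t')-z(t)|\leq\|z'-z\|_\infty+|z(t')-z(t)|.
$$
So $(Z_{S_q})_{q\in D}$ is a continuous map from $\Omega$ to $\bbR^D$.
Under $\PP_n$ it has the law of $(\xi^n_{k_n(q)})_{q\in D}$, which
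converges a.s.\ in $\bbR^D$ to $(X_q)_{q\in D}$. Therefore
$(Z_{S_q})_{q\in D}\sim(X_q)_{q\in D}$ under~$\PP$. For each $s\geq0$,
as $q\in D$ decreases strictly to $s$, we have $Z_{S_q}\to Z_{T_s}$
and $X_q\to X_s$. Thus the c\`adl\`ag processes $(Z_{T_s})_{s\geq0}$
and $(X_s)_{s\geq0}$ have the same finite-dimensional distributions,
and hence the same law.

\smallskip
(2) \emph{Under $\PP$, the process $W$ is an $(\cF_t)$-Brownian
motion.} Fix $t\geq0$. The maps
$$
\Phi=(Z_{q\wedge t},\,S_q\wedge t)_{q\in D},\qquad
\Psi=(W_{t+q}-W_t)_{q\in D}
$$
are continuous from $\Omega$ to $(\bbR^2)^D$ and $\bbR^D$,
respectively. They are independent under each $\PP_n$, since
$Y_{q\wedge t}$ and $\tau^n_k\wedge t$ are $\cF^B_t$-measurable. For
bounded continuous $\varphi$ and $\psi$, the identity
$$
\EE_{\PP_n}[\varphi(\Phi)\psi(\Psi)]
=\EE_{\PP_n}[\varphi(\Phi)]\,\EE_{\PP_n}[\psi(\Psi)]
$$
passes to the weak limit, so $\Phi$ and $\Psi$ are independent
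under~$\PP$ as well. By continuity of paths, $W_{t+u}-W_t$ is then
independent of $\cG_t=\sigma(\Phi)$ for all $t,u\geq0$. In particular,
$W_{t+\eps+u}-W_{t+\eps}$ is independent of
$\cF_t\subset\cG_{t+\eps}$. Letting $\eps\downarrow0$ shows that
$W_{t+u}-W_t$ is independent of~$\cF_t$.

\smallskip
This proves part~(i), and with it Theorem~\ref{th:main}.\qed

\begin{remark}
(i) The filtration $(\cF_t)$ is right-continuous. Adding the
$\PP$-null sets affects neither (1) nor~(2), so the usual conditions
may be assumed.

(ii) We have $T_s<\infty$ exactly when $Z_{T_s}>0$. Hence the time
change is a.s.\ finite whenever $X$ is strictly positive.
\end{remark}

%=======
\section{Infinite Stopping Times and Randomisation}
\label{sec:d}

The discrete-time step of~\cite{GU} is technical mainly because a
stopping time may be infinite, so that $Y$ cannot simply be restarted
from it. In the proof above, the term $n^2-k$ in~\eqref{eq:round} does
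two jobs. Its decrease pays for the rounding errors, and its
positivity keeps all stopping times finite. Infinite times first
appear under the limit measure, where they need no separate treatment,
because the paths in $\cC$ are continuous at infinity. Moreover,
Lemma~\ref{lem:fin} alters one atom of the joint law at a time. This
is why quantile functions, regular conditional distributions and the
strong Markov property are not needed.

The stopping times $\tau^n_k$ involve no randomness other than $B$,
whereas $(\cF_t)$ may be larger than the filtration of~$W$. For
embeddings in a Brownian motion, the need for such an enlargement is
known; see Falkner~\cite{Falkner} and, for regenerative embeddings of
L\'evy processes, Vidmar and Warren~\cite{VidmarWarren}. The following
example shows that it is needed here too. In particular, the weak
limit in Section~\ref{par:lim} cannot in general be replaced by a
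limit in probability of $(\cF^B_t)$-stopping times.

\begin{example}
Let $\theta$ be uniformly distributed on $\{1,2\}$ and independent
of~$B$. Then $X_s=\exp(\theta B_s-\theta^2s/2)$ is a positive
martingale with $X_0=1$. Suppose that $(Z_{T_s})\sim X$ for a time
change $(T_s)$ of the augmented natural filtration $(\cF^W_t)$ of~$W$.
Then $Z_{T_0}=1$ and $T_0<\infty$ a.s. Optional sampling for the
positive martingale $Z_t^{1/2}e^{t/8}$ gives $\EE e^{T_0/8}\leq1$, so
$T_0=0$ a.s. Hence $\bigcap_{s>0}\cF^W_{T_s}=\cF^W_0$ is trivial by
Blumenthal's zero--one law, and so is the germ $\sigma$-field of
$(Z_{T_s})$ at $s=0$. But the germ $\sigma$-field of $X$ is not
trivial, because the quadratic variation of $\log X$ on any interval
$[0,s]$, $s>0$, determines~$\theta$. This is a contradiction.
\end{example}

%=======
\begin{thebibliography}{99}

\bibitem{BaxterChacon}
J.~R. Baxter and R.~V. Chacon.
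\newblock Enlargement of $\sigma$-algebras and compactness of time changes.
\newblock {\em Canad. J. Math.}, 29(5):1055--1065, 1977.

\bibitem{BHS}
M.~Beiglb\"ock, M.~Huesmann, and F.~Stebegg.
\newblock Root to Kellerer.
\newblock arXiv:1507.07690, 2015.

\bibitem{Billingsley}
P.~Billingsley.
\newblock {\em Convergence of Probability Measures}.
\newblock Wiley, New York, second edition, 1999.

\bibitem{ChaconWalsh}
R.~V. Chacon and J.~B. Walsh.
\newblock One-dimensional potential embedding.
\newblock In {\em S\'eminaire de Probabilit\'es X}, volume 511 of
{\em Lecture Notes in Math.}, pages 19--23. Springer, Berlin, 1976.

\bibitem{Dubins}
L.~E. Dubins.
\newblock On a theorem of Skorohod.
\newblock {\em Ann. Math. Statist.}, 39:2094--2097, 1968.

\bibitem{Falkner}
N.~Falkner.
\newblock Embedding processes in Brownian motion in $\mathbf R^n$.
\newblock {\em Trans. Amer. Math. Soc.}, 267:335--363, 1981.
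Erratum: 272:811, 1982.

\bibitem{Fitzsimmons}
P.~J. Fitzsimmons.
\newblock A peculiar proof of the martingale convergence theorem.
\newblock arXiv:2412.14228, 2024.

\bibitem{GTT}
G.~Guo, X.~Tan, and N.~Touzi.
\newblock Optimal Skorokhod embedding under finitely-many marginal
constraints.
\newblock arXiv:1506.04063, 2015.

\bibitem{GU}
A.~A. Gushchin and M.~A. Urusov.
\newblock Processes that can be embedded in a geometric Brownian motion.
\newblock {\em Theory Probab. Appl.}, 60(2):246--262, 2016.
arXiv:1310.1172.

\bibitem{KTT}
S.~K\"allblad, X.~Tan, and N.~Touzi.
\newblock Optimal Skorokhod embedding given full marginals and
Az\'ema--Yor peacocks.
\newblock arXiv:1503.00500, 2015.

\bibitem{Monroe:72}
I.~Monroe.
\newblock On embedding right continuous martingales in Brownian motion.
\newblock {\em Ann. Math. Statist.}, 43:1293--1311, 1972.

\bibitem{Monroe:78}
I.~Monroe.
\newblock Processes that can be embedded in Brownian motion.
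\newblock {\em Ann. Probability}, 6(1):42--56, 1978.

\bibitem{RY}
D.~Revuz and M.~Yor.
\newblock {\em Continuous Martingales and Brownian Motion}.
\newblock Springer, Berlin, third edition, 1999.

\bibitem{VidmarWarren}
M.~Vidmar and J.~Warren.
\newblock Can L\'evy processes be embedded into Brownian motion without
extra randomness?
\newblock arXiv:2612.33180, 2026.

\end{thebibliography}
\end{document}
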